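\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,amsfonts}

\newcommand{\ku}{\Bbbk}
\newcommand{\ot}{\otimes}
\newcommand{\J}{\mathcal J}
\newcommand{\Oc}{\mathcal O}
\newcommand{\Mc}{\mathcal M}
\newcommand{\Ss}{\mathcal S}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Iso}{\operatorname{Iso}}
\newcommand{\can}{\operatorname{can}}
\newcommand{\co}{\operatorname{co}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Cof}{\mathsf{Cof}}
\newcommand{\Fin}{\mathsf{Fin}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lema}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{exa}[teo]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[teo]{Remark}

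\begin{document}

\title[Polynomial identities of simple comodule algebras]
{Polynomial identities of Galois objects and simple comodule algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Galois objects of an arbitrary Hopf algebra $H$ over an
algebraically closed field are determined by their polynomial $H$-identities.
This follows from an isomorphism theorem for simple comodule algebras with
finite multiplicities, which may have infinite dimension. As an application we
answer a question of Kassel: the finite-dimensional simple $H$-comodule
algebras are determined by their $H$-identities if and only if $H$ has a
nonzero integral.
\end{abstract}

\maketitle

\section{Introduction}

Let $H$ be a Hopf algebra and $A$ an $H$-comodule algebra. A polynomial
$H$-identity of $A$ is a noncommutative polynomial which vanishes whenever its
variables are evaluated by means of comodule maps $H\to A$. The notion is due
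to Aljadeff and Kassel \cite{AK}, who used it to construct versal Hopf Galois
extensions. For a group algebra it reduces to that of a graded identity.

\medbreak

A basic question is whether a simple algebra over an algebraically closed field
can be recovered from its identities. For finite-dimensional graded-simple
algebras this was established by Koshlukov and Zaicev \cite{KZ} when the group
is abelian, and by Aljadeff and Haile \cite{AH} in general. Kassel \cite{K}
asked whether, for any Hopf algebra $H$, a finite-dimensional simple
$H$-comodule algebra is determined by its $H$-identities. He showed that
finitely many identities separate the Galois objects of the Taft algebras and
of the Hopf algebras $E(n)$. Sch\"utzer and de Oliveira extended the first of
these results to monomial Hopf algebras \cite{SO}, see also \cite{OS}.

\medbreak

The most general earlier result we know is Razmyslov's theorem \cite{R} on
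finite-dimensional simple algebras with an arbitrary set of multilinear
operations, see also \cite{SZ}. Bahturin and Yasumura \cite{BY} applied it to
algebras with additional structure, such as a grading or a Hopf algebra action.
When $H$ is finite-dimensional, a positive answer to Kassel's question can be
deduced from these works. They concern finite-dimensional algebras, so they do
not apply to any Galois object of an infinite-dimensional Hopf algebra.

\medbreak

Our main result, Theorem \ref{main}, replaces finite dimension by finiteness of
the multiplicities of the comodule $A$. It holds for every Hopf algebra and in
every characteristic. It implies that two Galois objects with the same
$H$-identities are isomorphic, whether or not they are cleft (Theorem
\ref{galois}). It also yields a complete answer to Kassel's question, which is
positive exactly when $H$ has a nonzero integral (Theorem \ref{kassel}). The
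negative half has an elementary cause: without an integral there are too few
comodule maps out of $H$. We show that the answer becomes positive for every
$H$ if the variables are taken in finite-dimensional comodules instead.

\medbreak

Here is the plan of the paper. Section \ref{prelim} fixes the terminology on
comodule algebras and identities. In section \ref{mult} we attach to a comodule
algebra a family of multiplicity spaces, and we show that it is enough to
compare finitely many of them at a time. Each such finite portion is encoded by
an orbit of a product of general linear groups.

\medbreak

In section \ref{degen} we prove that, for simple comodule algebras with the
same multiplicities, inclusion of identities is equivalent to degeneration of
these orbits. The use of alternating polynomials to read off structure
constants is an idea of Razmyslov \cite{R}. For a related approach to
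identities through structure tensors see Meir \cite{Me}. The isomorphism
theorem is deduced in section \ref{iso}.

\medbreak

Section \ref{applic} contains the applications to Galois objects, to
finite-dimensional comodule algebras and, by means of the Loewy series, to
comodule algebras over pointed Hopf algebras.

\section{Preliminaries and notation}\label{prelim}

We work over an algebraically closed field $\ku$ of arbitrary characteristic.
The letter $H$ stands for a Hopf algebra over $\ku$, whose antipode $\Ss$ is not
assumed to be bijective. Our general reference is \cite{Mo}. Comodules are
right $H$-comodules, with coaction $\rho(v)=v_{(0)}\ot v_{(1)}$, and
$\Hom^H(V,W)$ is the space of comodule maps. A comodule is a left $H^*$-module
via $\alpha\cdot v=\alpha(v_{(1)})v_{(0)}$, and its $H^*$-submodules are
exactly its subcomodules.

\medbreak

Comodule algebras are associative, unital and nonzero. A comodule algebra $A$
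is \emph{$H$-simple} if $0$ and $A$ are its only two-sided ideals which are
subcomodules, and \emph{right $H$-simple} if the same holds for right ideals.
We call $A$ \emph{central} if $Z(A)\cap A^{\co H}=\ku$, where $Z(A)$ is the
center and $A^{\co H}$ is the subalgebra of coinvariants.

\begin{defi}
A comodule algebra $A$ is \emph{of finite type} if $\Hom^H(V,A)$ is
finite-dimensional for every finite-dimensional comodule $V$.
\end{defi}

Let $\Mc(A)\subseteq \End_\ku(A)$ be the subalgebra generated by the left and
right multiplications and by the action of $H^*$.

\begin{lema}\label{density}
Let $A$ be an $H$-simple comodule algebra.
\begin{enumerate}
\item If $A$ is of finite type, then it is central.
\item If $A$ is central, then every linear map from a finite-dimensional
subspace of $A$ to $A$ is the restriction of an element of $\Mc(A)$.
\end{enumerate}
\end{lema}

\begin{proof}
By hypothesis $A$ is a simple $\Mc(A)$-module. Its endomorphisms are the
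multiplications by elements of $Z(A)\cap A^{\co H}$, which is therefore a
field. If $A$ is of finite type, this field is contained in the
finite-dimensional space $A^{\co H}\simeq\Hom^H(\ku,A)$, so it equals $\ku$.
This gives (1), and (2) is the Jacobson density theorem.
\end{proof}

\subsection{Cofree comodules}

A comodule is \emph{cofree} if it is isomorphic to a direct sum of copies of
$H$. Cofree comodules are injective, and every comodule embeds in a cofree one.
By an \emph{integral} we mean a comodule map $H\to\ku$. Finite-dimensional Hopf
algebras and cosemisimple Hopf algebras have a nonzero integral.

\begin{lema}\label{cofree}
Let $V$ be a comodule.
\begin{enumerate}
\item $V\ot H$ is cofree. If $\Ss$ is bijective, so is $H\ot V$.
\item If $H$ has a nonzero integral, then $V$ is a quotient of a cofree
comodule.
\item If $H$ has no nonzero integral and $\dim V<\infty$, then
$\Hom^H(H,V)=0$.
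\end{enumerate}
\end{lema}

\begin{proof}
(1). The map $v\ot h\mapsto v_{(0)}\ot v_{(1)}h$ carries the diagonal coaction
to the coaction on the factor $H$. Its inverse is
$v\ot h\mapsto v_{(0)}\ot \Ss(v_{(1)})h$. For $H\ot V$ use
$h\ot v\mapsto hv_{(1)}\ot v_{(0)}$, whose inverse is
$h\ot v\mapsto h\Ss^{-1}(v_{(1)})\ot v_{(0)}$.

(2). If $\lambda$ is a nonzero integral, then $\id\ot\lambda:V\ot H\to V$ is a
surjective comodule map.

(3). Give $V^*$ its usual comodule structure, for which the evaluation
$V^*\ot V\to\ku$ is a comodule map. A nonzero comodule map $H\to V$ yields a
nonzero comodule map $V^*\ot H\to V^*\ot V\to\ku$. By (1), its restriction to
some copy of $H$ is a nonzero integral.
\end{proof}

\subsection{Polynomial identities}

The tensor algebra $T(J)$ of a comodule $J$ is a comodule algebra. Every
$f\in\Hom^H(J,A)$ extends uniquely to a map of comodule algebras $T(J)\to A$,
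which we write $P\mapsto P(f)$. We put
$$I_J(A)=\{P\in T(J):\ P(f)=0\text{ for all } f\in\Hom^H(J,A)\}.$$
If $J=J_1\oplus\dots\oplus J_r$ and $f$ has components $f_i$, we also write
$P(f_1,\dots,f_r)$.

\medbreak

From now on $\J$ denotes one of the following two classes: the class $\Cof$ of
cofree comodules, or the class $\Fin$ of finite-dimensional comodules. Both are
closed under finite direct sums and tensor products.

\begin{defi}
The \emph{$\J$-identities} of $A$ are the elements of the ideals $I_J(A)$,
$J\in\J$. We call them \emph{$H$-identities} if $\J=\Cof$, and \emph{local
identities} if $\J=\Fin$. We say that $A$ is \emph{$\J$-generated} if it is the
sum of the images of the comodule maps $J\to A$, $J\in\J$.
\end{defi}

In \cite{K} the comodule $J$ is the sum of countably many copies of $H$. This
makes no difference, because a polynomial involves only finitely many copies.
Every comodule algebra is $\Fin$-generated, and it is $\Cof$-generated exactly
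when it is a quotient of a cofree comodule.

\section{Multiplicity spaces of comodule algebras}\label{mult}

Let $A$ be a comodule algebra. For a finite-dimensional comodule $V$ define
$$A(V)=\{f\in\Hom^H(V,A):\ f\text{ factors through some } J\in\J\}.$$
This is a subspace of $\Hom^H(V,A)$, and $A(V\oplus V')=A(V)\oplus A(V')$.
These spaces are connected by two kinds of \emph{operations}:
\begin{itemize}
\item[(a)] the restriction $A(V)\to A(W)$, $f\mapsto f\circ\phi$, along a
comodule map $\phi:W\to V$;
\item[(b)] the product $A(V)\ot A(V')\to A(V\ot V')$, given by
$(f\cdot f')(v\ot v')=f(v)f'(v')$.
\end{itemize}
We refer to $W$ in (a), and to $V\ot V'$ in (b), as the \emph{target} of the
operation.

We say that $P\in T(V)$ \emph{vanishes on $A$} if $P(f)=0$ for all
$f\in A(V)$.

\begin{lema}\label{transfer}
Let $A$, $B$ be comodule algebras. The following are equivalent.
\begin{enumerate}
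\item Every $\J$-identity of $A$ is a $\J$-identity of $B$.
\item For every finite-dimensional comodule $V$, each $P\in T(V)$ which
vanishes on $A$ also vanishes on $B$.
\end{enumerate}
\end{lema}

\begin{proof}
There is nothing to prove for $\J=\Fin$. Let $\J=\Cof$, and let $V$ be a
finite-dimensional subcomodule of a cofree comodule $J$. Since cofree comodules
are injective, $A(V)$ consists exactly of the restrictions to $V$ of the
comodule maps $J\to A$. So $P\in T(V)$ vanishes on $A$ if and only if
$P\in I_J(A)$, and likewise for $B$. It remains to note that every $V$ embeds
in some $J$, and that every element of $T(J)$ lies in some $T(V)$.
\end{proof}

\begin{prop}\label{reconstruction}
Let $A$, $B$ be $\J$-generated comodule algebras. Suppose that there are linear
bijections $\theta_V:A(V)\to B(V)$, one for each finite-dimensional comodule
$V$, which commute with all the operations. Then $A\simeq B$ as comodule
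algebras.
\end{prop}

\begin{proof}
Taking direct sums and restricting to finite-dimensional subcomodules, we can
write any $a\in A$ as $a=f(v)$ with $f\in A(V)$, $v\in V$. Put
$\Theta(a)=\theta_V(f)(v)$.

Suppose that also $a=f'(v')$ with $f'\in A(V')$. Let $W\subseteq V\oplus V'$ be
the subcomodule generated by $(v,v')$. The element
$(f,-f')\in A(V\oplus V')$ restricts to zero on $W$. By compatibility with
restrictions, $\theta_{V\oplus V'}(f,-f')$ equals
$(\theta_V(f),-\theta_{V'}(f'))$ and restricts to zero on $W$. Therefore
$\theta_V(f)(v)=\theta_{V'}(f')(v')$, and $\Theta$ is well defined.

Any two elements of $A$ lie in the image of a single $f\in A(V)$, and
$\Theta\circ f=\theta_V(f)$. Hence $\Theta$ is linear and colinear.
Compatibility with products shows that it is multiplicative. The maps
$\theta_V^{-1}$ provide an inverse, and a multiplicative bijection preserves
the unit.
\end{proof}

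\subsection{Finite data and their orbits}

We tacitly take the finite-dimensional comodules from a fixed set which meets
every isomorphism class and is closed under direct sums, tensor products and
subcomodules.

\begin{defi}
A \emph{finite datum} $D$ consists of finitely many finite-dimensional
comodules, together with finitely many operations of types (a) and (b) which
involve only these comodules.
\end{defi}

The finite data form a directed set under inclusion. Let $A$, $B$ be comodule
algebras such that
\begin{equation}\label{samedim}
d_V:=\dim A(V)=\dim B(V)<\infty\qquad\text{for all } V.
\end{equation}
We denote by $\Iso_D(A,B)$ the set of families of linear bijections
$A(V)\to B(V)$, $V\in D$, which commute with the operations in $D$. It is
either empty, or a principal homogeneous space under the linear algebraic group
$\Iso_D(A,A)$.

\medbreak

Let $E_D$ be the direct sum of one copy of $\Hom_\ku(\ku^{d_V},\ku^{d_W})$ for
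each restriction in $D$, and one copy of
$\Hom_\ku(\ku^{d_V}\ot\ku^{d_{V'}},\ku^{d_{V\ot V'}})$ for each product in $D$.
It is a finite-dimensional representation of
$G_D=\prod_{V\in D}GL_{d_V}(\ku)$. A choice $\mathbf f$ of bases of the spaces
$A(V)$, $V\in D$, determines a point $\mu_A(\mathbf f)\in E_D$, whose
coordinates are the structure constants of the operations. As $\mathbf f$
varies, these points fill a $G_D$-orbit $\Oc_D(A)$. By construction
\begin{equation}\label{orbit-iso}
\Iso_D(A,B)\neq\emptyset\quad\text{if and only if}\quad \Oc_D(A)=\Oc_D(B).
\end{equation}

To pass from finite data to the whole algebra we use a compactness argument
which goes back to Hochschild and Mostow \cite{HM}.

\begin{lema}\label{compact}
Let $(G_i)$ be an inverse system of linear algebraic groups over $\ku$, indexed
by a directed set. Let $(X_i,\pi_{ij})$ be an inverse system of nonempty sets
with compatible simply transitive right actions of the $G_i$. Then
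$\varprojlim X_i\neq\emptyset$.
\end{lema}

\begin{proof}
By a coset in $X_i$ we mean a subset $xK$, where $K\subseteq G_i$ is a closed
subgroup. Cosets satisfy the descending chain condition. The image of a coset
under $\pi_{ij}$ is a coset, and so is the nonempty intersection of a coset
with a fiber of $\pi_{ij}$.

Consider the families $(Y_i)$ of cosets such that $\pi_{ij}(Y_j)\subseteq Y_i$
for $j\geq i$. By the descending chain condition and Zorn's lemma there is a
minimal such family. For each $i$ the cosets $\pi_{ij}(Y_j)$, $j\geq i$, have a
least element, and these least elements form another such family. By
minimality, $\pi_{ij}(Y_j)=Y_i$ for all $j\geq i$.

Now fix $i$ and $y\in Y_i$. Replace $Y_j$ by $Y_j\cap\pi_{ij}^{-1}(y)$ for
$j\geq i$, and leave the other $Y_j$ unchanged. This is again a family of the
kind considered, so $Y_i=\{y\}$. Thus every $Y_i$ is a point, and these points
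form an element of the limit.
\end{proof}

\begin{cor}\label{local-global}
Let $A$, $B$ be $\J$-generated comodule algebras satisfying \eqref{samedim}. If
$\Oc_D(A)=\Oc_D(B)$ for every finite datum $D$, then $A\simeq B$.
\end{cor}

\begin{proof}
By \eqref{orbit-iso} and Lemma \ref{compact}, the inverse limit of the sets
$\Iso_D(A,B)$ is not empty. Apply Proposition \ref{reconstruction} to one of
its elements.
\end{proof}

\section{Identities and degenerations}\label{degen}

Let $V$, $U$ be finite-dimensional comodules. We call
$c\in T(V^{\oplus d}\oplus U)$ \emph{alternating} if it has the form
$$c(x_1,\dots,x_d;y)=\sum_{\sigma\in S_d}\sgn(\sigma)\,
p(x_{\sigma(1)},\dots,x_{\sigma(d)};y),$$
where $p$ has degree one in each of the $d$ copies of $V$. In any comodule
algebra $C$, and for any fixed value of $y$, such a polynomial defines an
alternating multilinear map $C(V)^d\to C$.

\begin{lema}\label{alternating}
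Let $B$ be a central $H$-simple $\J$-generated comodule algebra, and let
$g_1,\dots,g_d\in B(V)$ be linearly independent. There exist a
finite-dimensional comodule $U$, an element $u\in B(U)$ and an alternating
polynomial $c\in T(V^{\oplus d}\oplus U)$ such that
$$c(g_1,\dots,g_d;u)=1.$$
\end{lema}

\begin{proof}
If $d=0$ take $c=1$. Otherwise let $L$ be the span of the $g_i$. Let $Q$ be the
set of linear maps $L\to B$ of the form $g\mapsto p(g;u)$, where
$p\in T(V\oplus U)$ has degree one in $V$ and $u\in B(U)$, for some
finite-dimensional $U$. By taking direct sums, finitely many elements of $Q$
can be written with the same $U$ and $u$. In particular $Q$ is a vector space.
It contains the evaluations $g\mapsto g(v)$, $v\in V$.

We claim that $Q$ is stable under composition with $\Mc(B)$. Any $b\in B$ can
be written as $b=u'(w)$ with $u'\in B(U')$, $w\in U'$. Left and right
multiplication by $b$ amount to replacing $p$ by $wp$ and $pw$, which belong to
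$T(V\oplus U\oplus U')$. The action of $\alpha\in H^*$ amounts to replacing $p$
by $\alpha\cdot p$, because evaluation is a comodule map. All these polynomials
still have degree one in $V$, and the claim follows.

Let $\ell\in L^*$, and let $(v_j)$ be a basis of $V$. The space
$B'=\sum_i g_i(V)$ is finite-dimensional and $L\subseteq\Hom_\ku(V,B')$. So
there are linear forms $\ell_j$ on $B'$ with
$\ell(g)=\sum_j\ell_j(g(v_j))$ for $g\in L$. By Lemma \ref{density}, each map
$b\mapsto\ell_j(b)1$ on $B'$ extends to an element of $\Mc(B)$. Hence the map
$g\mapsto\ell(g)1$ belongs to $Q$.

Applying this to the basis dual to $(g_i)$, we find $U$, $u$ and
$p_1,\dots,p_d$ such that $p_i(g_j;u)=\delta_{ij}1$. The polynomial
$$c=\sum_{\sigma\in S_d}\sgn(\sigma)\,
p_1(x_{\sigma(1)};y)\cdots p_d(x_{\sigma(d)};y)$$
has the required property.
\end{proof}

\begin{cor}\label{dimension}
Let $B$ be as in Lemma \ref{alternating}. Let $A$ be a comodule algebra such
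that every $\J$-identity of $A$ holds in $B$. If $\dim A(V)<\infty$, then
$\dim B(V)\leq\dim A(V)$.
\end{cor}

\begin{proof}
An alternating polynomial with $d>\dim A(V)$ vanishes on $A$, hence on $B$ by
Lemma \ref{transfer}. By Lemma \ref{alternating}, $B(V)$ cannot contain $d$
linearly independent elements.
\end{proof}

The next result is the main step. It turns any equation of the orbit $\Oc_D(A)$
into an identity of $A$.

\begin{teo}\label{degeneration}
Let $A$, $B$ be comodule algebras satisfying \eqref{samedim}, with $B$ central,
$H$-simple and $\J$-generated. The following are equivalent.
\begin{enumerate}
\item Every $\J$-identity of $A$ is a $\J$-identity of $B$.
\item For every finite datum $D$, the orbit $\Oc_D(B)$ is contained in the
Zariski closure of $\Oc_D(A)$.
\end{enumerate}
\end{teo}

\begin{proof}
Assume (1). Let $F$ be a polynomial function on $E_D$ which vanishes on
$\Oc_D(A)$, and let $\mathbf g=(g_{V,i})$ be bases of the spaces $B(V)$,
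$V\in D$. We must show that $F(\mu_B(\mathbf g))=0$.

For each $W\in D$, Lemma \ref{alternating} provides $U_W$, $u_W\in B(U_W)$ and
an alternating polynomial $c_W$ such that
\begin{equation}\label{value-one}
c_W(g_{W,1},\dots,g_{W,d_W};u_W)=1.
\end{equation}
We regard all the $c_W$ as elements of
$$T=T\Big(\bigoplus_{W\in D}W^{\oplus d_W}\oplus U_W\Big),$$
and we denote by $x_{W,i}:W\to T$ the inclusion of the $i$-th copy of $W$.

Let $t$ be a coordinate function on $E_D$. It belongs to an operation in $D$,
say with target $W$. It gives the coefficient of the $s$-th basis vector either
in the restriction of an $i$-th basis vector along $\phi:W\to V$, or in the
product of an $i$-th and a $j$-th basis vector, with $W=V\ot V'$. Accordingly,
let $z_t:W\to T$ be the comodule map $x_{V,i}\circ\phi$ or
$x_{V,i}\cdot x_{V',j}$. Define $c_t\in T$ by substituting $z_t$ for $x_{W,s}$
in $c_W$.

Let $C$ be $A$ or $B$. Evaluate the variables $x_{V,i}$ at bases $\mathbf f$ of
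the spaces $C(V)$, and the remaining variables at arbitrary elements
$\mathbf y$ of the spaces $C(U_W)$. Then $z_t$ evaluates to an element of
$C(W)$ whose $s$-th coordinate is $t(\mu_C(\mathbf f))$. Since $c_W$ is
alternating, we obtain
\begin{equation}\label{cramer}
c_t(\mathbf f;\mathbf y)=t(\mu_C(\mathbf f))\;c_W(\mathbf f;\mathbf y).
\end{equation}

Fix an integer $e\geq\deg F$ and an ordering of the comodules in $D$. Given a
monomial $M$ occurring in $F$, let $t_{W,1},\dots,t_{W,r_W}$ be its factors
with target $W$, listed with multiplicity. Put
$$\widetilde M=\prod_{W\in D}
\big(c_{t_{W,1}}\cdots c_{t_{W,r_W}}\,c_W^{\,e-r_W}\big),$$
where the product follows the chosen ordering. Let $\widetilde F\in T$ be
obtained from $F$ by replacing each monomial $M$ by $\widetilde M$. By
\eqref{cramer},
\begin{equation}\label{key}
\widetilde F(\mathbf f;\mathbf y)
=F(\mu_C(\mathbf f))\prod_{W\in D}c_W(\mathbf f;\mathbf y)^e.
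\end{equation}

For $C=A$ the right hand side is zero. The map
$\mathbf f\mapsto\widetilde F(\mathbf f;\mathbf y)$ is polynomial on the
finite-dimensional space $\prod_V A(V)^{d_V}$, in which the families of bases
are Zariski dense. So $\widetilde F$ vanishes on $A$. By Lemma \ref{transfer}
it vanishes on $B$. Now \eqref{key} with $C=B$, $\mathbf f=\mathbf g$ and
$\mathbf y=(u_W)$, together with \eqref{value-one}, gives
$F(\mu_B(\mathbf g))=0$.

\medbreak

Assume (2), and let $P\in T(V)$ vanish on $A$. Evaluation at $0$ shows that $P$
has no constant term. So the subcomodule $W$ generated by $P$ is contained in
$V\oplus\dots\oplus V^{\ot n}$ for some $n$. Let $\phi_j:W\to V^{\ot j}$ be the
projections. For $C=A$ or $B$ and $f\in C(V)$, we have $P(f)=0$ if and only if
\begin{equation}\label{closed}
\sum_{j=1}^n f^{j}\circ\phi_j=0\quad\text{in } C(W),
\end{equation}
where $f^j\in C(V^{\ot j})$ is the iterated product. Choose $D$ containing the
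operations which occur here. The validity of \eqref{closed} for all $f$ is a
closed condition on the structure constants. It holds on $\Oc_D(A)$, hence on
$\Oc_D(B)$. Thus $P$ vanishes on $B$, and (1) follows from Lemma
\ref{transfer}.
\end{proof}

\section{The isomorphism theorem}\label{iso}

\begin{teo}\label{main}
Let $H$ be a Hopf algebra. Let $A$, $B$ be $H$-simple comodule algebras, with
$A$ of finite type and $B$ central. Then $A\simeq B$ as comodule algebras in
each of the following cases.
\begin{enumerate}
\item $A$ and $B$ have the same $H$-identities, and both are quotients of
cofree comodules.
\item $A$ and $B$ have the same local identities.
\end{enumerate}
\end{teo}

\begin{proof}
Take $\J=\Cof$ in the first case and $\J=\Fin$ in the second. Then $A$ and $B$
are $\J$-generated, and $A$ is central by Lemma \ref{density}. Corollary
\ref{dimension}, applied in both directions, gives \eqref{samedim}. Theorem
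\ref{degeneration}, applied in both directions, shows that $\Oc_D(A)$ and
$\Oc_D(B)$ have the same closure for every $D$. An orbit is open and dense in
its closure, so these two orbits meet, and therefore coincide. We conclude by
Corollary \ref{local-global}.
\end{proof}

If $\Hom^H(H,A)=0$, then every polynomial without constant term is an
$H$-identity of $A$. When the antipode is bijective, this is the only way in
which the $H$-identities can fail to determine $A$.

\begin{cor}\label{dichotomy}
Assume that $\Ss$ is bijective. Let $A$ be an $H$-simple comodule algebra of
finite type with $\Hom^H(H,A)\neq0$. Then every central $H$-simple comodule
algebra $B$ with the same $H$-identities as $A$ is isomorphic to $A$.
\end{cor}

\begin{proof}
Comparing identities of degree one, we see that $\Hom^H(H,B)\neq0$. For $C=A$
or $B$, let $C'$ be the sum of the images of all comodule maps $H\to C$. By
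Lemma \ref{cofree} (1), both $C\ot H$ and $H\ot C$ are cofree. So the nonzero
subcomodule $C'$ is an ideal, and $C'=C$. Now Theorem \ref{main} (1) applies.
\end{proof}

\section{Some applications}\label{applic}

\subsection{Galois objects}

A \emph{Galois object} of $H$ is a comodule algebra $A$ for which the map
$$\can:A\ot A\to A\ot H,\qquad a\ot b\mapsto ab_{(0)}\ot b_{(1)},$$
is bijective. The following facts are standard. We include the proof, since it
needs no assumption on $H$.

\begin{lema}\label{galois-basic}
A Galois object $A$ is $H$-simple, of finite type, and a direct summand of a
cofree comodule.
\end{lema}

\begin{proof}
Let $N\neq0$ be an ideal and a subcomodule. Then
$\can(A\ot N)\subseteq N\ot H$. As $\can$ is left $A$-linear, we also have
$\can(N\ot A)=N\ot H$. Hence $A\ot N\subseteq N\ot A$, which forces $1\in N$.

Let $C\subseteq H$ be a finite-dimensional subcoalgebra. Choose a
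finite-dimensional subspace $U\subseteq A$ with
$\can^{-1}(1\ot C)\subseteq A\ot U$. If $\rho(b)\in A\ot C$, then
$$1\ot b=b_{(0)}\cdot\can^{-1}(1\ot b_{(1)})\in A\ot U,$$
so $b\in U$. Taking for $C$ the coefficient coalgebra of a finite-dimensional
comodule $V$, we get $\Hom^H(V,A)\subseteq\Hom_\ku(V,U)$.

Finally, $\can$ is a comodule map for the coactions on the second factors. Thus
a direct sum of copies of $A$ is cofree.
\end{proof}

\begin{teo}\label{galois}
Let $H$ be any Hopf algebra. Two Galois objects of $H$ are isomorphic if and
only if they have the same $H$-identities.
\end{teo}

\begin{proof}
Combine Lemma \ref{galois-basic}, Lemma \ref{density} (1) and Theorem
\ref{main} (1).
\end{proof}

The theorem covers Galois objects which are not cleft, such as those of
$\Oc_q(SL_2)$ attached to bilinear forms of rank greater than two, see
\cite{Bi}. The next example shows that a single inclusion between the
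identities is not enough, even in the cleft case.

\begin{exa}
Let $H=\ku[g^{\pm1},x,y]$ be the commutative Hopf algebra with
$$\Delta(g)=g\ot g,\quad \Delta(x)=x\ot g+1\ot x,\quad
\Delta(y)=y\ot g+1\ot y.$$
For $\xi\in\ku$, let $A_\xi$ be generated by a central invertible element $u$
and by $v$, $w$, with the relation $vw-wv=\xi u^2$. It is a comodule algebra
via
$$\rho(u)=u\ot g,\quad \rho(v)=v\ot g+1\ot x,\quad \rho(w)=w\ot g+1\ot y.$$
The map $g^ix^jy^l\mapsto u^iv^jw^l$ is a comodule isomorphism $H\to A_\xi$. It
is convolution invertible, because it sends group-like elements to units. So
$A_\xi$ is a cleft Galois object, see \cite[5.2.10, 8.2.4]{Mo}.

Rescaling $u$ shows that $A_\xi\simeq A_1$ for $\xi\neq0$. After identifying
the underlying comodules with $H$, the product of $A_\xi$ depends polynomially
on $\xi$. Hence every $H$-identity of $A_1$ holds in $A_0$. However $A_0$ is
commutative and $A_1$ is not.
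\end{exa}

This cannot happen in finite dimension, where one obtains finite separating
sets as in \cite{K}.

\begin{prop}
Let $H$ be finite-dimensional and let $A$ be a Galois object. There are
finitely many $H$-identities of $A$ such that every Galois object satisfying
them is isomorphic to $A$.
\end{prop}

\begin{proof}
Let $B$ be a Galois object. The proof of Lemma \ref{galois-basic} shows that
$n=\dim B$ is finite and that $B^{\oplus n}\simeq H^{\oplus n}$ as comodules.
By the Krull--Schmidt theorem $B\simeq H$ as comodules, and we may assume that
the units correspond. So every Galois object is given by a multiplication on
the comodule $H$, that is, by a point of the finite-dimensional space
$\Hom^H(H\ot H,H)$. Each $H$-identity imposes a closed condition on this point.
By noetherianity, there are finitely many $H$-identities of $A$ such that a
Galois object $B$ satisfying them satisfies all the $H$-identities of $A$.

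Take $\J=\Cof$. Let $D$ consist of $H$ and $H\ot H$, the product with target
$H\ot H$, and the restrictions along bases of $\Hom^H(H,H)$ and
$\Hom^H(H,H\ot H)$. The comodule $H$ is a projective generator, and $H\ot H$ is
a direct sum of copies of it. Therefore $\Iso_D(A,B)$ is the set of
isomorphisms of comodule algebras $A\to B$.

The automorphisms of a Galois object correspond bijectively to the characters
of its left Galois Hopf algebra \cite[Section 3]{S}. The latter is
finite-dimensional here, so there are finitely many. It follows that
$\Oc_D(A)$ and $\Oc_D(B)$ both have dimension $\dim G_D$. By Theorem
\ref{degeneration} the second orbit lies in the closure of the first. Hence
they are equal, and $A\simeq B$.
\end{proof}

\subsection{Finite-dimensional simple comodule algebras}

We can now answer the question in \cite{K}.

\begin{teo}\label{kassel}
For a Hopf algebra $H$ the following are equivalent.
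\begin{enumerate}
\item Any two finite-dimensional $H$-simple comodule algebras with the same
$H$-identities are isomorphic.
\item Any two $H$-simple comodule algebras of finite type with the same
$H$-identities are isomorphic.
\item $H$ has a nonzero integral.
\end{enumerate}
If $H$-identities are replaced by local identities, then {\rm(1)} and {\rm(2)}
hold for every $H$.
\end{teo}

\begin{proof}
Lemma \ref{cofree} (2) and Theorem \ref{main} (1) show that (3) implies (2),
and (1) is a special case of (2).

If $H$ has no nonzero integral, then $\Hom^H(H,A)=0$ for every
finite-dimensional comodule algebra $A$, by Lemma \ref{cofree} (3). So all of
them have the same $H$-identities. This applies to the matrix algebras
$M_n(\ku)$ with trivial coaction, and (1) fails.

The last assertion follows from Theorem \ref{main} (2).
\end{proof}

\begin{exa}
Let $H$ be the Hopf algebra of representative functions of a compact quantum
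group, and let $A$ be the algebraic core of an ergodic action on a unital
$C^*$-algebra. Then $H$ is cosemisimple, and $A$ is of finite type by a theorem
of Boca \cite{Bo}. The invariant state $\omega$ is faithful on $A$. An ideal
which is a subcomodule and contains $a\neq0$ also contains the coinvariant
component $\omega(a^*a)1$ of $a^*a$, so $A$ is $H$-simple. Therefore the cores
of two ergodic actions are isomorphic as comodule algebras if and only if they
have the same $H$-identities.
\end{exa}

\subsection{Comodule algebras over pointed Hopf algebras}

Let $H_0\subseteq H_1\subseteq\cdots$ be the coradical filtration of $H$. The
\emph{Loewy series} of a comodule algebra $A$ is given by
$A_n=\rho^{-1}(A\ot H_n)$. Whether $A$ is of finite type can be read from its
first term.

\begin{lema}\label{loewy}
If every simple comodule has finite multiplicity in $A_0$, then $A$ is of
finite type.
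\end{lema}

\begin{proof}
For a simple comodule $S$ we have $\Hom^H(S,A)=\Hom^H(S,A_0)$, which is
finite-dimensional. The functor $\Hom^H(-,A)$ is left exact, so the claim
follows by induction on the length.
\end{proof}

\begin{prop}
Let $H$ be a pointed Hopf algebra, and let $A$, $B$ be right $H$-simple
comodule algebras with trivial coinvariants. If $A$ and $B$ have the same local
identities, then $A\simeq B$. The same conclusion holds if they have the same
$H$-identities and $\Hom^H(H,A)\neq0$.
\end{prop}

\begin{proof}
We have $A_0=\bigoplus_g A^g$, where $g$ runs over the group-like elements and
$A^g=\{a:\rho(a)=a\ot g\}$. Let $0\neq a\in A^g$. Both $aA$ and the right
annihilator of $a$ are right ideals and subcomodules. So left multiplication by
$a$ is bijective, and $a$ is invertible. Then
$a^{-1}A^g\subseteq A^{\co H}=\ku$, so $\dim A^g\leq1$.

By Lemma \ref{loewy}, $A$ is of finite type, and so is $B$. The antipode of a
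pointed Hopf algebra is bijective \cite[5.2.11]{Mo}. The two assertions now
follow from Theorem \ref{main} (2) and Corollary \ref{dichotomy}.
\end{proof}

\section{Some final comments}

1. The finiteness assumption in Theorem \ref{main} cannot be dropped. For
$H=\ku$ in characteristic zero, the Weyl algebras are central simple and
pairwise non-isomorphic, and they satisfy no nonzero identity.

\medbreak

2. The field must also be algebraically closed. For $H=\mathbb R$, the real
algebra $M_2(\mathbb R)$ and the quaternion algebra have the same identities.

\medbreak

3. Theorem \ref{degeneration} describes the inclusions between the identities
of cleft Galois objects, since these all have the same multiplicity spaces. We
do not know such a description for Galois objects whose multiplicities differ.

\end{document}
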